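\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deterministic Stepsize Patterns Make Gradient Descent-Ascent Converge, but Fail in General-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work proves that deterministic stepsizes make gradient descent-ascent converge on every smooth convex-concave problem, as conjectured by Shugart and Altschuler. The stepsizes repeat the pattern $(h,0),(-h,h),(h,0)$. With a linear warm-up of $h$, the squared gradient norm of the last iterate is $O(1/T)$, and strongly-convex-strongly-concave problems are solved in the optimal $O(\kappa\log(1/\epsilon))$ iterations. A longer pattern gives convergence in zero-sum network games with any number of players. These gains do not extend to general-sum games: on two-player strongly monotone games, every pattern, deterministic or random and at any scale, needs $\kappa^{2-o(1)}$ iterations.
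\end{abstract}

\section{Introduction}
This work shows that gradient descent-ascent (GDA) converges on smooth convex-concave problems under a deterministic choice of stepsizes, with no momentum, extra gradients, anchoring or averaging. Every third iteration, the minimizing player takes a negative step while the maximizing player takes a positive one. We prove that each group of three iterations nevertheless decreases the gradient norm. We then determine how far such patterns can go beyond two-player zero-sum games.

We consider games in which player $i\in\{1,\dots,n\}$ chooses a vector $x_i$ to minimize a cost $f_i(z)$, where $z=(x_1,\dots,x_n)$. Let $F_i=\nabla_{x_i}f_i$ and $F=(F_1,\dots,F_n)$. Throughout, $F$ is $L$-Lipschitz, has a zero $z_\star$, and satisfies
\[
\langle F(z)-F(z'),z-z'\rangle\ge\mu\|z-z'\|^2
\]
for some $\mu\ge0$. Such games are called monotone \cite{rosen}. If $\mu>0$, they are strongly monotone with condition number $\kappa=L/\mu$. A \emph{pattern} is a finite list $d_0,\dots,d_{\ell-1}\in\R^n$. Applying it at \emph{scale} $h>0$ means taking the $\ell$ gradient steps
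\begin{equation}\label{eq:play}
x_i\leftarrow x_i-\frac{h\,d_{t,i}}{L}F_i(z)\quad\text{simultaneously for all }i,\qquad t=0,\dots,\ell-1 .
\end{equation}
We write $z_k$ for the iterate after $k$ applications and set $D=\|z_0-z_\star\|$. A two-player zero-sum game has $f_1=-f_2=f$ with $f(x,y)$ convex in $x$ and concave in $y$. In that case \eqref{eq:play} is GDA.

With nonnegative stepsizes, GDA fails already on $f(x,y)=xy$. In strongly monotone games, the classical constant stepsize $\mu/L^2$ converges, but in $O(\kappa^2\log(1/\epsilon))$ iterations. Here we study the pattern
\begin{equation}\label{eq:pattern}
(1,0),\ (-1,1),\ (1,0).
\end{equation}
Applying it $N$ times at the scales $h_k=(k+1)/(30N)$, for $k=0,\dots,N-1$, we prove that every smooth convex-concave $f$ has
\[
\|\nabla f(z_N)\|^2\le\frac{4\cdot10^4\,L^2D^2}{N}.
\]
If the horizon is unknown, a constant scale gives the rate $O(N^{-1+15h})$. A slowly decreasing scale gives the rate $O(\log^4N/N)$ and convergence of the iterates to a saddle point. Table~\ref{tab:results} collects our results.

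\begin{table}[t]\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Game & Pattern & $\|F\|^2$ after $T$ iterations & Iterations if $\mu>0$\\\hline
Two-player zero-sum & \eqref{eq:pattern} & $O(L^2D^2/T)$ & $O(\kappa\log(1/\epsilon))$\\
$n$-player zero-sum network & length $n(n-1)+3$ & $O_n(L^2D^2/\sqrt T)$ & $O_n(\kappa^{4/3}\log(\kappa/\epsilon))$\\
Two-player general-sum & any, even random & --- & at least $\kappa^{2-o(1)}$\\\hline
\end{tabular}
\caption{Last-iterate guarantees from Theorems~\ref{thm:two} and~\ref{thm:network}, and the lower bound of Theorem~\ref{thm:lower}. The accuracy $\epsilon$ is relative squared distance to $z_\star$. The scales may depend on $T$ or $\kappa$.}\label{tab:results}
\end{table}

The usual cure for GDA is to change the method. Extragradient and optimism \cite{korpelevich,popov} converge on all monotone games, and the last-iterate rate of extragradient in squared gradient norm is $\Theta(1/T)$ \cite{golowich,gorbunov}. Anchoring improves this to $O(1/T^2)$ \cite{yoon}. Negative momentum also gives convergence on convex-concave problems \cite{swa}. When $\mu>0$, extragradient needs $O(\kappa\log(1/\epsilon))$ iterations, which is the optimal order \cite{azizian}. For plain alternating GDA, Lee, Cho and Yun \cite{lee} proved a bound of order $\kappa^{3/2}$.

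The closest earlier work is that of Shugart and Altschuler \cite{sa}, who discovered that stepsizes alone suffice. They showed that the stepsizes must be time-varying, asymmetric and sometimes negative, and the middle step of \eqref{eq:pattern} is one of their ``slingshot'' steps. Their schedules for quadratic problems are deterministic, but fail on nonlinear problems. For general convex-concave $f$, they toss a coin every two iterations to choose between the patterns $(1,-1),(0,1)$ and $(-1,1),(1,0)$. This gives an $O(1/T)$ bound for the best iterate and an $O(\kappa\log(1/\epsilon))$ complexity when $\mu>0$. In their concluding discussion, they conjecture that the randomness can be removed. \emph{We prove this conjecture, and we strengthen the best-iterate guarantee to a last-iterate one.}

Shugart and Altschuler also point out that their schedules cannot be run on a generic monotone operator, which has no blocks to treat differently. Monotone games do have such blocks, so one might expect slingshots to work there. We give a pattern that works when the game is a sum of pairwise zero-sum games, a nonlinear version of the networks in \cite{cai}. For general-sum games we prove that no pattern improves on the classical exponent $2$. In particular, both \eqref{eq:pattern} and the random pattern of \cite{sa} diverge, at any fixed scale, on some strongly monotone game with planar actions.

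\medskip\noindent{\bf Outline.} We end this section with a sketch of the arguments. Section~\ref{sec:implicit} defines nearly implicit patterns and derives their convergence guarantees. Section~\ref{sec:certify} certifies this property for our two patterns. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:future} lists what remains open.

\subsection{Sketch of Proof Technique: Comparing a Pattern with One Implicit Step}
We prove descent over a whole period rather than at each step, as was done for minimization in \cite{altschuler,grimmer,ap} and for GDA in \cite{sa}. Take $L=1$. We compare one application of a pattern with the implicit step $z_+=z-hF(z_+)$. Viewing an explicit method as an inexact proximal point method is standard \cite{rockafellar,solodov,mokhtari}. The difficulty here is that the error is as large as the correction that the pattern is meant to supply.

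For \eqref{eq:pattern}, the main part of the error comes from the curvature of each player's cost in that player's own action. In a zero-sum game, this curvature is bounded by the monotonicity gap $\langle F(z_+)-F(z),z_+-z\rangle$, which is also what drives the gradient norm down. Thus a large error always comes with a large decrease in $\|F\|^2$.

In a general-sum game this link breaks. Our counterexample adds a common cost, which keeps the two players close together, to a bilinear term, which rotates them slowly. Any pattern that damps rotations must briefly push the players apart. The common cost pulls them back along a tilted direction, and the resulting outward drift exceeds the damping.

\section{Nearly Implicit Stepsize Patterns}\label{sec:implicit}
Dividing all costs by $L$, we take $L=1$ in every proof. Fix $C\ge4$, a scale $0<h\le1/(2C)$, and a slack $0\le\xi\le1/8$. For a move from $z$ to $z_+$, define $e$, $\Delta$ and $\delta$ by
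\[
z_+=z-h\big(F(z_+)+e\big),\qquad\Delta=F(z_+)-F(z),\qquad\delta=\langle\Delta,z_+-z\rangle\ge0 .
\]
We call the move \emph{nearly implicit}, with constant $C$, scale $h$ and slack $\xi$, if
\begin{equation}\label{eq:def}
\|e\|^2\le C\big(\delta+h^2\|\Delta\|^2\big)+\xi\|F(z_+)\|^2 .
\end{equation}
A pattern is nearly implicit if each application of it is such a move. We abbreviate $G=\|F(z)\|^2$ and $R=\|z-z_\star\|$, with subscripts for other iterates.

\begin{lemma}\label{lem:descent}
For a nearly implicit move, $W:=G-(1-2\xi)G_+$ satisfies
\[
W\ge\delta/h+h\|\Delta\|^2\qquad\text{and}\qquad\|e\|^2\le ChW+\xi G_+ .
\]
In particular, $G_+\le G$ when $\xi=0$.
\end{lemma}
\begin{proof}
Since $\delta=-h\langle\Delta,F(z_+)+e\rangle$,
\[
G-G_+=\|\Delta\|^2-2\langle\Delta,F(z_+)\rangle=\|\Delta\|^2+\frac{2\delta}h+2\langle\Delta,e\rangle\ge\frac12\|\Delta\|^2+\frac{2\delta}h-2\|e\|^2 .
\]
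By \eqref{eq:def}, $W\ge(\frac12-2Ch^2)\|\Delta\|^2+(\frac2h-2C)\delta$. The first claim follows from $2Ch\le1$ and $h\le1/4$. Substituting it into \eqref{eq:def} gives the second.
\end{proof}

\subsection{Convergence Guarantees for Nearly Implicit Patterns}
The distance to $z_\star$ may grow. The next lemma pays for this growth with the decrease in $G$.

\begin{lemma}\label{lem:potential}
A nearly implicit move satisfies
\begin{align}
R_+^2+(\tau+h^2)G_+&\le(1+Ch^3/\tau)\,(R^2+\tau G)&&\text{if }\xi=0,\ \tau>0,\label{eq:pot0}\\
R_+^2+(\tau+h^2/2)G_+&\le\exp(Ch^3/\tau+7\xi)\,(R^2+\tau G)&&\text{if }\xi>0,\ \tau\ge h^2.\label{eq:pot1}
\end{align}
\end{lemma}
\begin{proof}
Square the identity $(z_+-z_\star)+hF(z_+)=(z-z_\star)-he$ and use monotonicity. For every $\eta>0$,
\begin{equation}\label{eq:fejer}
(1+2\mu h)R_+^2+h^2G_+\le(R+h\|e\|)^2\le(1+\eta)\big(R^2+h^2\|e\|^2/\eta\big).
\end{equation}
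If $\xi=0$, take $\eta=Ch^3/\tau$. Lemma~\ref{lem:descent} gives $h^2\|e\|^2/\eta\le\tau(G-G_+)$, and \eqref{eq:pot0} follows.

If $\xi>0$, take $\eta=Ch^3/\tau+4\xi\le1$. Then $h^2\|e\|^2/\eta\le\tau W+h^2G_+/4$, so
\[
R_+^2+\big((1-2\xi)\tau+h^2/2\big)G_+\le(1+\eta)(R^2+\tau G).
\]
Since $1/(1-2\xi)\le\exp(3\xi)$, this gives \eqref{eq:pot1}.
\end{proof}

\begin{theorem}\label{thm:rates}
Suppose that each move $z_k\to z_{k+1}$ is nearly implicit with constant $C$, scale $h_k$ and slack $\xi_k$.
\begin{enumerate}
\item[(i)] If $\xi_k=0$ and $h_k=(k+1)/(2CN)$ for $k<N$, then $G_N\le150C^2D^2/N$ and $R_N^2\le13D^2$.
\item[(ii)] If $\xi_k=0$ and $h_k=h$, then $G_N\le4D^2/(h^2N^{1-Ch})$ for all $N\ge1$.
\item[(iii)] If $\xi_k=0$ and $h_k=1/(2C\log^2(k+3))$, then $G_N=O(C^2D^2\log^4N/N)$ and $z_k$ converges to a zero of $F$.
\item[(iv)] If $h_k=h=N^{-1/4}/(2C)$ and $\xi_k=Ch^4$ for $k<N$, then $G_N=O(C^2D^2/\sqrt N)$.
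\end{enumerate}
\end{theorem}
\begin{proof}
For (i)--(iii), let $\tau_k=h_0^2+\sum_{j<k}h_j^2$ and $\Phi_k=R_k^2+\tau_kG_k$. We have $\Phi_0\le(1+h_0^2)D^2$ and $h_0\le1/8$. By \eqref{eq:pot0},
\begin{equation}\label{eq:recurrence}
\Phi_{k+1}\le(1+\eta_k)\Phi_k,\qquad\eta_k=Ch_k^3/\tau_k .
\end{equation}

(i) Let $\alpha=1/(2CN)$. Then $\tau_k=\alpha^2\big(1+k(k+1)(2k+1)/6\big)\ge\alpha^2(k+1)^3/5$, so $\eta_k\le5/(2N)$. Hence $\Phi_N\le\frac{65}{64}\exp(5/2)D^2\le12.5D^2$. Also $\tau_N\ge\alpha^2N^3/3=N/(12C^2)$, which gives both bounds.

(ii) For nonincreasing scales, $\tau_k\ge(k+1)h_k^2$, so $\eta_k\le Ch_k/(k+1)$. Therefore
\begin{equation}\label{eq:nonincreasing}
G_N\le\frac{2D^2}{Nh_{N-1}^2}\exp\Big(C\sum_{k<N}\frac{h_k}{k+1}\Big).
\end{equation}
For a constant scale, the argument of the exponential is at most $Ch(1+\log N)\le\frac12+Ch\log N$.

(iii) Here $\sum_k\eta_k$ is bounded by an absolute constant, and \eqref{eq:nonincreasing} gives the rate. By \eqref{eq:recurrence}, $\Phi_k$ converges for every choice of the zero $z_\star$. Thus the iterates are bounded, and every cluster point is a zero of $F$. Let $p$ and $q$ be two cluster points. Subtracting their potentials shows that $\|z_k-p\|^2-\|z_k-q\|^2$ converges. Its limit equals both $\|p-q\|^2$ and $-\|p-q\|^2$, so $p=q$.

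(iv) Apply \eqref{eq:pot1} with $\tau_k=(k+2)h^2/2$. The arguments of the exponentials sum to at most $2Ch\log(N+1)+7CNh^4\le3$. Hence $\tau_NG_N\le2\exp(3)D^2$.
\end{proof}

\subsection{Faster Convergence under Strong Monotonicity}
\begin{theorem}\label{thm:strong}
Let $\mu>0$. A nearly implicit move with $\xi\le\mu h/128$ satisfies
\begin{equation}\label{eq:contract}
(1+\mu h/4)\,G_+\le G .
\end{equation}
If $\xi=0$, it also satisfies
\begin{equation}\label{eq:contractR}
(1+\mu h/8)\Big(R_+^2+\frac{2Ch^2}\mu G_+\Big)\le R^2+\frac{2Ch^2}\mu G .
\end{equation}
\end{theorem}
\begin{proof}
Strong monotonicity gives $\delta\ge\mu h^2\|F(z_+)+e\|^2$. By Lemma~\ref{lem:descent},
\[
G_+\le2\|F(z_+)+e\|^2+2\|e\|^2\le\Big(\frac2{\mu h}+2Ch\Big)W+2\xi G_+\le\frac{3W}{\mu h}+2\xi G_+ .
\]
Thus $G=W+(1-2\xi)G_+\ge(1-2\xi)(1+\mu h/3)G_+$, which implies \eqref{eq:contract}.

Now let $\xi=0$ and $\tau=Ch^2/\mu$. Taking $\eta=\mu h$ in \eqref{eq:fejer} and dividing by $1+\mu h$ gives
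\[
(1+\mu h/2)R_+^2+\tau G_+\le R^2+\tau G .
\]
Adding $\tau$ times \eqref{eq:contract} proves \eqref{eq:contractR}.
\end{proof}

\section{Certificates of Near-Implicitness}\label{sec:certify}
Both certificates rest on the following lemma. It is the only place where the zero-sum structure is used. Related inequalities, obtained from smooth convexity in each variable separately, appear in \cite{sa,kgk}.

\begin{lemma}\label{lem:rectangle}
Let $f$ be convex-concave with $1$-Lipschitz gradient, and let $F=(\nabla_xf,-\nabla_yf)$. For $z=(x,y)$ and $z_+=(x_+,y_+)$, set
\begin{align*}
\alpha&=F_1(x_+,y)-F_1(x,y),&\alpha'&=F_1(x_+,y_+)-F_1(x,y_+),\\
\beta&=F_2(x,y_+)-F_2(x,y),&\beta'&=F_2(x_+,y_+)-F_2(x_+,y).
\end{align*}
Then $\|\alpha\|^2+\|\alpha'\|^2+\|\beta\|^2+\|\beta'\|^2\le2\langle F(z_+)-F(z),z_+-z\rangle$.
\end{lemma}
\begin{proof}
Every convex $\varphi$ with $1$-Lipschitz gradient satisfies \cite[Theorem 2.1.5]{nesterov}
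\[
\varphi(q)\ge\varphi(p)+\langle\nabla\varphi(p),q-p\rangle+\tfrac12\|\nabla\varphi(q)-\nabla\varphi(p)\|^2 .
\]
Applying this along the four sides of the rectangle with corners $z$ and $z_+$ gives
\begin{align*}
f(x_+,y)&\ge f(z)+\langle F_1(z),x_+-x\rangle+\tfrac12\|\alpha\|^2,\\
f(x,y_+)&\ge f(z_+)-\langle F_1(z_+),x_+-x\rangle+\tfrac12\|\alpha'\|^2,\\
-f(x,y_+)&\ge-f(z)+\langle F_2(z),y_+-y\rangle+\tfrac12\|\beta\|^2,\\
-f(x_+,y)&\ge-f(z_+)-\langle F_2(z_+),y_+-y\rangle+\tfrac12\|\beta'\|^2 .
\end{align*}
All function values cancel in the sum.
\end{proof}

\subsection{A Pattern of Length Three for Convex-Concave Problems}
\begin{theorem}\label{thm:two}
Let $f$ be convex-concave with $L$-Lipschitz gradient and a saddle point. At every scale $h\le1/30$, the pattern \eqref{eq:pattern} is nearly implicit with $C=15$ and $\xi=0$. Hence $\|\nabla f(z_k)\|$ is nonincreasing under any sequence of such scales, and the following hold.
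\begin{enumerate}
\item[(i)] The scales $h_k=(k+1)/(30N)$ give $\|\nabla f(z_N)\|^2\le4\cdot10^4L^2D^2/N$.
\item[(ii)] A constant scale $h$ gives $\|\nabla f(z_N)\|^2\le4L^2D^2/(h^2N^{1-15h})$ for all $N\ge1$.
\item[(iii)] The scales $h_k=1/(30\log^2(k+3))$ give $\|\nabla f(z_N)\|^2=O(L^2D^2\log^4N/N)$, and $z_k$ converges to a saddle point.
\item[(iv)] If $\mu>0$, the scale $1/30$ gives $\|\nabla f(z_N)\|^2\le(1+\frac1{120\kappa})^{-N}\|\nabla f(z_0)\|^2$. If it is preceded by the warm-up in (i) of length $\lceil\kappa\rceil$, then $\|z_N-z_\star\|^2\le\epsilon D^2$ after $O(\kappa\log(2/\epsilon))$ iterations.
\end{enumerate}
\end{theorem}
\begin{proof}
Starting from $z=(x,y)$, the three steps are
\begin{align*}
x'&=x-hF_1(x,y),\\
x''&=x'+hF_1(x',y),\qquad y_+=y-hF_2(x',y),\\
x_+&=x''-hF_1(x'',y_+).
\end{align*}
The two components of the error are therefore
\begin{align*}
e_1&=[F_1(x,y)-F_1(x',y)]+[F_1(x'',y_+)-F_1(x_+,y_+)],\\
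e_2&=F_2(x',y)-F_2(x_+,y_+).
\end{align*}
Let $\rho=\|x'-x_+\|$. Since $x'-x_+=h(\Delta_1+e_1)$, we have $\rho\le h(\|\Delta\|+\|e\|)$.

In the notation of Lemma~\ref{lem:rectangle}, the first bracket in $e_1$ has norm at most $\|\alpha\|+\rho$. The vector $x-x''$ is $h$ times that bracket. So the second bracket has norm at most $\|\alpha'\|+h(\|\alpha\|+\rho)$. Similarly, $\|e_2\|\le\|\beta'\|+\rho$. By Cauchy--Schwarz and Lemma~\ref{lem:rectangle},
\[
\|e\|\le(1+h)\|\alpha\|+\|\alpha'\|+\|\beta'\|+(2+h)\rho\le2.5\sqrt\delta+2.1h(\|\Delta\|+\|e\|).
\]
Since $2.1h\le0.07$, a second use of Cauchy--Schwarz gives
\[
\|e\|^2\le\frac{2.5^2+2.1^2}{0.93^2}\big(\delta+h^2\|\Delta\|^2\big)\le15\big(\delta+h^2\|\Delta\|^2\big).
\]
This is \eqref{eq:def}. Lemma~\ref{lem:descent} and Theorem~\ref{thm:rates} give monotonicity and (i)--(iii), and \eqref{eq:contract} gives the first claim of (iv). After the warm-up, Theorem~\ref{thm:rates}(i) gives $R^2+G/\mu=O(D^2)$. Then \eqref{eq:contractR} gives the second claim.
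\end{proof}

A single step changes $F$ by at most $h\|F\|$. So, up to a factor $(1+h)^4$, the bounds on $\|\nabla f\|^2$ also hold at the iterations inside a pattern.

\subsection{A Pattern for Zero-Sum Networks}
In a \emph{zero-sum network}, $f_i(z)=\sum_{j\ne i}f_{ij}(x_i,x_j)$, where $f_{ij}(x_i,x_j)=-f_{ji}(x_j,x_i)$ and each $f_{ij}$ is convex in its first argument. We assume that $F$ and every $\nabla f_{ij}$ are $L$-Lipschitz.

Let $i_0,i_1,\dots,i_m=i_0$, with $m=n(n-1)$, be an Euler circuit of the complete directed graph on the players. Let $\mathbf u_i$ be the $i$th unit vector of $\R^n$ and $\mathbf 1$ the all-ones vector. With $\ell=m+3$, define
\begin{equation}\label{eq:tour}
(p_0,\dots,p_\ell)=(0,\mathbf u_{i_0},\mathbf u_{i_1},\dots,\mathbf u_{i_m},0,\mathbf 1),\qquad d_t=p_{t+1}-p_t .
\end{equation}
One player at a time is a step ahead of the others, and this role passes once from each player to each other player.

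\begin{theorem}\label{thm:network}
There is a constant $C$, depending only on $n$, such that in every zero-sum network the pattern \eqref{eq:tour} is nearly implicit with $\xi=Ch^4$ at every scale $h\le1/(2C)$. Hence the scale $N^{-1/4}/(2C)$ gives $\|F(z_N)\|^2=O_n(L^2D^2/\sqrt N)$. If $\mu>0$, the scale $\kappa^{-1/3}/(2C)$ gives $\|z_N-z_\star\|^2\le\epsilon D^2$ after $O_n(\kappa^{4/3}\log(2\kappa/\epsilon))$ iterations.
\end{theorem}
\begin{proof}
For all $i\ne j$,
\begin{equation}\label{eq:moments}
\sum_{t<\ell}d_{t,i}=1\qquad\text{and}\qquad\sum_{t<\ell}d_{t,i}\,p_{t,j}=1 .
\end{equation}
The first sum telescopes. In the second, a term is nonzero only when $p_t=\mathbf u_j$ and $p_{t+1}=\mathbf u_i$, which happens exactly once.

Below, implied constants depend only on $n$. Let $g=F(z)$ and $h\le1/(4\ell)$. Each step changes $F$ by at most $h\|F\|$, so $\|F-g\|\le2\ell h\|g\|$ throughout the pattern. In particular, $\|g\|\le2\|F(z_+)\|$. The action of player $i$ after $t$ steps is then
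\[
x_i^t=x_i-hp_{t,i}\,g_i+O(h^2\|g\|)=x_i+p_{t,i}(x_i^+-x_i)+O(h^2\|g\|),
\]
where $x_i^+=x_i^\ell$. Thus each pair $(x_i^t,x_j^t)$ lies within $O(h^2\|g\|)$ of a corner of the rectangle spanned by $(x_i,x_j)$ and $(x_i^+,x_j^+)$.

Let $F_{ij}=\nabla_{x_i}f_{ij}$. The gap $\delta$ is the sum of the nonnegative gaps of the pairwise games. By Lemma~\ref{lem:rectangle}, replacing $x_i$ by $x_i^+$ at such a corner changes $F_{ij}$ by at most $\sqrt{2\delta}$. Hence
\[
F_{ij}(x_i^t,x_j^t)=F_{ij}(x_i^+,x_j)+p_{t,j}\big[F_{ij}(x_i^+,x_j^+)-F_{ij}(x_i^+,x_j)\big]+O\big(\sqrt\delta+h^2\|g\|\big).
\]
Multiply by $d_{t,i}$ and sum over $t$ and $j\ne i$. The left side becomes $(x_i-x_i^+)/h$. By \eqref{eq:moments}, the main terms on the right become $F_i(z_+)$. So $\|e\|^2=O(\delta+h^4\|F(z_+)\|^2)$, which proves \eqref{eq:def} for a sufficiently large $C\ge2\ell$.

The first guarantee is Theorem~\ref{thm:rates}(iv). For the second, $h=\mu^{1/3}/(2C)$ gives $\xi=\mu h/(8C^2)\le\mu h/128$. Now apply \eqref{eq:contract} and $\mu R\le\|F(z)\|\le R$.
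\end{proof}

\section{A Lower Bound for General-Sum Games}\label{sec:lower}
We now take two players and allow the pattern $d_t=(a_t,b_t)$ to be random. It has a fixed length $\ell$ and bounded entries, and each application uses an independent copy. Deterministic patterns are a special case. Let $\bar a=\E\sum_ta_t$ and $\bar b=\E\sum_tb_t$.

\begin{theorem}\label{thm:lower}
Fix any such pattern and any $\gamma\in(0,1)$, and let $L=1$. For all sufficiently large $\kappa$ and every scale $h>0$, at least one of the following holds.
\begin{enumerate}
\item[(a)] For $F(z)=z$ or $F(z)=z/\kappa$, some $z_0\ne0$ has $\E\|z_k\|^2\ge\frac14\|z_0\|^2$ for all $k\le\kappa^{2-\gamma}$.
\item[(b)] There is a two-player game with actions of dimension at most two, in which $F$ is $1$-Lipschitz and $(1/\kappa)$-strongly monotone, and $\E\|z_k\|^2$ grows exponentially from some $z_0$.
\end{enumerate}
If $\bar a,\bar b>0$ and $\kappa^{-1+\gamma/2}\le h\le\kappa^{\gamma/4}$, then (b) holds.
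\end{theorem}

The exponent $2$ cannot be raised, since the constant stepsize $\mu/L^2$ attains it. The theorem follows from the next lemma. In this section, implied constants may depend on the pattern and on $\gamma$ or $\theta$, but on nothing else.

\begin{lemma}\label{lem:diverge}
Let $\bar a,\bar b>0$ and $0<\theta\le1/8$. For all small $\lambda>0$, there is a two-player game with actions of dimension at most two and the following properties. The operator $F$ is $O(\lambda)$-Lipschitz and $\Omega(\lambda^{2+6\theta})$-strongly monotone, with $F(0)=0$. From some $z_0$, the steps $(x,y)\leftarrow(x-a_tF_1,\,y-b_tF_2)$ make $\E\|z_k\|^2$ grow exponentially.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First let $h>\kappa^{\gamma/4}$, and take $F(z)=z$ and $z_0=(1,0)$. Each application multiplies $\E\|z_k\|^2$ by $\E\prod_t(1-ha_t)^2$. This nonnegative polynomial in $h$ either equals $1$ identically or tends to infinity. So (a) holds for large $\kappa$.

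Next let $h<\kappa^{-1+\gamma/2}$, or let $\bar a\le0$ and $h\le\kappa^{\gamma/4}$. Take $F(z)=z/\kappa$ and $z_0=(1,0)$. Each application multiplies $\E z_k$ by
\[
1-\bar ah/\kappa+O(h^2/\kappa^2)\ge1-O(\kappa^{-2+\gamma/2}),
\]
and (a) follows from Jensen's inequality. The case $\bar b\le0$ is symmetric.

In the remaining case, $\bar a,\bar b>0$ and $\kappa^{-1+\gamma/2}\le h\le\kappa^{\gamma/4}$. Apply Lemma~\ref{lem:diverge} with $\theta=\gamma/12$ and $\lambda$ a small constant multiple of $\min\{h,1\}$, and divide the costs by $h$. The new operator is $1$-Lipschitz. Its modulus of strong monotonicity is $\Omega(\min\{h^{1+\gamma/2},1/h\})$, which exceeds $1/\kappa$ for large $\kappa$. At scale $h$, the iterates are those of the lemma.
\end{proof}

\subsection{Reducing the Pattern to One Number}
The rest of this section proves Lemma~\ref{lem:diverge}. We may assume $\bar a=\bar b=1$. Indeed, suppose that costs $\tilde f_i$ work for the pattern $(a_t/\bar a,b_t/\bar b)$. Then the costs $\tilde f_i(x/\sqrt{\bar a},y/\sqrt{\bar b})$ work for $(a_t,b_t)$, because the two sequences of iterates agree up to this change of variables. Set
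\[
s_t=\frac{a_t+b_t}2,\qquad c_t=\frac{a_t-b_t}2,\qquad S=\sum_{t<\ell}s_t,\qquad V_t=\sum_{j<t}c_j,\qquad V=V_\ell .
\]
Then $\E S=1$ and $\E V=0$. The game we choose depends on the sign of
\[
\Gamma:=\E\sum_tc_t^2-\E V^2=-2\,\E\sum_tc_tV_t .
\]
For example, the pattern \eqref{eq:pattern} has $\Gamma=3/2$. We write $\ii$ for the imaginary unit and give $\mathbb C$ the real inner product $\langle p,q\rangle=\Re(\bar pq)$. All asymptotics are as $\lambda\to0$.

\subsection{Patterns with $\Gamma\le0$ Diverge on a Nearly Bilinear Game}
Let $x,y\in\R$, $\mu=\lambda^{2+6\theta}$, and $f_1=-f_2=\lambda xy+\frac\mu2(x^2-y^2)$. Write $z=x+\ii y$. One step is a real-linear map
\[
z\mapsto z+\ii\lambda s_tz-\ii\lambda c_t\bar z+O(\mu|z|),
\]
with determinant $1+\lambda^2(s_t^2-c_t^2)+o(\lambda^2)$. So one application of the pattern has the form $z_+=pz+q\bar z$, where
\[
p=1+\ii\lambda S+O(\lambda^2),\qquad q=-\ii\lambda V+O(\lambda^2),\qquad|p|^2-|q|^2=1+\lambda^2\sum_t(s_t^2-c_t^2)+o(\lambda^2).
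\]
Let $A=\E\sum_ts_t^2$, which is positive since $\E S=1$. As $\Gamma\le0$,
\[
\E(|p|^2+|q|^2)=1+\lambda^2(A-\Gamma+\E V^2)+o(\lambda^2)\ge1+\lambda^2A+o(\lambda^2).
\]
Since $\E V=0$, both $\E[p\bar q]$ and $\E[pq]$ are $O(\lambda^2)$. Moreover,
\begin{align*}
\E|z_+|^2&=\E(|p|^2+|q|^2)\,|z|^2+2\Re(\E[p\bar q]z^2),\\
\E z_+^2&=(1+2\ii\lambda)z^2+O(\lambda^2|z|^2).
\end{align*}
Let $\omega=\ii\,\E[p\bar q]/\lambda=O(\lambda)$ and $\Phi(z)=|z|^2+\Re(\omega z^2)$. The terms containing $\E[p\bar q]$ cancel in $\E\Phi(z_+)$, leaving
\[
\E\Phi(z_+)\ge\Phi(z)+\tfrac12\lambda^2A|z|^2 .
\]
For small $\lambda$ we have $\frac12|z|^2\le\Phi(z)\le2|z|^2$. So $\E|z_k|^2$ grows exponentially from any $z_0\ne0$.

\subsection{Patterns with $\Gamma>0$ Diverge on a General-Sum Game}
Set $\sigma=\lambda^{1+4\theta}$ and $r=\lambda^{1/2+3\theta}$. We will use the relations
\begin{equation}\label{eq:orders}
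\sigma=o(\lambda),\qquad\lambda r\le\sigma=o(r),\qquad\lambda r^2=o(\lambda\sigma),\qquad\sigma/\sqrt\lambda=r\lambda^\theta .
\end{equation}

\noindent{\bf Step 1: The game.} Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $u,v\in\mathbb C$, let
\[
Q(u,v)=\chi(|v|/|u|)\,|u|^2\,\Im(v^2/u^2),\qquad Q(0,v)=0 .
\]
This function is homogeneous of degree two and smooth away from the origin. Hence it is continuously differentiable, with bounded Hessian away from the origin. Fix an absolute constant $\eta\in(0,1/2]$ so small that the Hessian of $P_0(u,v)=|u|^2+|v|^2-\eta Q(u,v)$ lies between $I$ and $3I$.

The players choose $x,y\in\mathbb C$. With $u=(x+y)/2$ and $v=(x-y)/2$, their costs are
\[
f_1=P+\sigma\langle x,\ii y\rangle,\qquad f_2=P-\sigma\langle x,\ii y\rangle,\qquad P=\lambda P_0(ru,v).
\]
Then $F=\nabla P+\sigma(\ii y,\ii x)$, and the second term is skew-symmetric. So $F(0)=0$, and $F$ is $O(\lambda)$-Lipschitz and strongly monotone with modulus $\lambda r^2/2=\lambda^{2+6\theta}/2$.

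\medskip\noindent{\bf Step 2: One application of the pattern.} Suppose $u\ne0$ and let $w=v/u$. Where $|w|<r$,
\[
P=\lambda r^2|u|^2+|u|^2\langle w,Kw\rangle,\qquad Kw:=\lambda(w-\ii\eta\bar w).
\]
The map $K$ is real-linear and self-adjoint, with $\langle w,Kw\rangle\ge\lambda|w|^2/2$ and $\Re(K\ii)=-\eta\lambda$. In this region, $\nabla_vP=2u\,Kw$ and $\nabla_uP=O(\lambda r^2|u|)$. Therefore
\[
\frac{F_1+F_2}2=u\big(\ii\sigma+O(\lambda r^2)\big),\qquad\frac{F_1-F_2}2=u\,(K-\ii\sigma)w .
\]
Step $t$ subtracts $s_t\frac{F_1+F_2}2+c_t\frac{F_1-F_2}2$ from $u$, and $c_t\frac{F_1+F_2}2+s_t\frac{F_1-F_2}2$ from $v$. Let $u^t,w^t$ be the values after $t$ steps. If $|w^t|<r$, then \eqref{eq:orders} gives
\begin{align*}
u^{t+1}/u^t&=1-\ii\sigma s_t-c_t(K-\ii\sigma)w^t+o(\lambda\sigma),\\
w^{t+1}&=w^t-\ii\sigma c_t-s_t(K-2\ii\sigma)w^t+o(\lambda\sigma).
\end{align*}
For the second line, we divided $v^{t+1}/u^t$ by $u^{t+1}/u^t=1+O(\sigma)$ and used $\sigma^2=o(\lambda\sigma)$.

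Start the pattern with $|w|\le3r/4$. Each step changes $w$ by $O(\sigma)=o(r)$, so these formulas apply throughout. Unrolling them gives
\[
w^t=M_tw-\ii\sigma V_t+O(\lambda\sigma),\qquad M_t=\big(I-s_{t-1}(K-2\ii\sigma)\big)\cdots\big(I-s_0(K-2\ii\sigma)\big).
\]
Let $M=M_\ell=I-SK+o(\lambda)$, and define the random real-linear functional
\[
B(w)=-\sum_tc_t\Re\big((K-\ii\sigma)M_tw\big).
\]
At the end of the pattern,
\begin{align}
w_+&=Mw-\ii\sigma V+O(\lambda\sigma),\label{eq:w}\\
|u_+|/|u|&=1+B(w)-\eta\lambda\sigma\sum_tc_tV_t+o(\lambda\sigma)=1+O(\sigma).\label{eq:u}
\end{align}
The term containing $\eta$ has mean $\frac12\eta\Gamma\lambda\sigma>0$. This is the outward drift.

\medskip\noindent{\bf Step 3: Controlling the dependence on $w$.} Since $\E V=0$ and $M_t=I+O(\lambda)$, we have $\|\E B\|=O(\lambda^2)$. Also $I-\E M=K+o(\lambda)$ has an inverse of norm $O(1/\lambda)$. So the functional $\Lambda=(\E B)\circ(I-\E M)^{-1}$ has norm $O(\lambda)$. By \eqref{eq:w},
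\begin{equation}\label{eq:corrector}
\E\big[B(w)+\Lambda(w_+)\big]=\Lambda(w)+o(\lambda\sigma).
\end{equation}

Next, fix an even integer $m\ge2/\theta$ and let $\zeta=w_+-w$. By \eqref{eq:w},
\[
|\zeta|=O(\lambda|w|+\sigma),\qquad\langle w,\E\zeta\rangle\le-\tfrac\lambda3|w|^2+O(\lambda\sigma|w|).
\]
Taylor's theorem gives $|w_+|^m\le|w|^m+m|w|^{m-2}\langle w,\zeta\rangle+O(|w|^{m-2}|\zeta|^2+|\zeta|^m)$. With $\nu=\sigma/\sqrt\lambda$, it follows that
\[
\E|w_+|^m\le(1-\lambda)|w|^m+\lambda\,O\big(\nu|w|^{m-1}+\nu^2|w|^{m-2}+\nu^m\big)\le(1-\lambda/2)|w|^m+O(\lambda\nu^m),
\]
where the last step is Young's inequality. Let $\psi(w)=(2|w|/r)^m$. Since $(\nu/r)^m=\lambda^{m\theta}\le\lambda^2$ and $\lambda^3=o(\lambda\sigma)$,
\begin{equation}\label{eq:psi}
\E\psi(w_+)\le(1-\lambda/2)\psi(w)+o(\lambda\sigma).
\end{equation}

\noindent{\bf Step 4: A growing potential.} Define
\[
\Psi(z)=|u|\max\{0,\ 1+\Lambda(w)-\psi(w)\},
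\]
with $\Psi(z)=0$ when $u=0$. For small $\lambda$, $\Psi(z)>0$ forces $|w|\le3r/4$. In particular, $\Psi(z)\le2|u|$ everywhere.

Suppose $\Psi(z)>0$. Then $\Lambda(w_+)=O(\lambda r)=O(\sigma)$. Combining \eqref{eq:u}, \eqref{eq:corrector} and \eqref{eq:psi},
\begin{align*}
\frac{\E\Psi(z_+)}{|u|}&\ge\E\Big[\frac{|u_+|}{|u|}\big(1+\Lambda(w_+)-\psi(w_+)\big)\Big]\\
&\ge1+\Lambda(w)+\tfrac12\eta\Gamma\lambda\sigma-(1+O(\sigma))(1-\lambda/2)\psi(w)-o(\lambda\sigma)\\
&\ge\frac{\Psi(z)}{|u|}+\tfrac14\eta\Gamma\lambda\sigma .
\end{align*}
The last line uses $\sigma=o(\lambda)$. Hence
\[
\E\Psi(z_+)\ge(1+\eta\Gamma\lambda\sigma/8)\,\Psi(z),
\]
and this holds trivially when $\Psi(z)=0$. The point $z_0=(1,1)$ has $\Psi(z_0)=1$. Since $\|z\|^2\ge2|u|^2\ge\Psi(z)^2/2$, Jensen's inequality gives
\[
\E\|z_k\|^2\ge\tfrac12(1+\eta\Gamma\lambda\sigma/8)^{2k}.
\]
This proves Lemma~\ref{lem:diverge}.\qed

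\section{Future Directions}\label{sec:future}
We have shown that GDA needs no randomness to converge on smooth convex-concave problems, and that fixed patterns lose their advantage in general-sum games. Our constants are not optimized, and three questions remain.

\medskip\noindent{\bf Guarantees without a Known Horizon.} The exact $O(1/T)$ rate in Theorem~\ref{thm:two} uses the horizon to set the warm-up. Without the horizon, our bounds lose a polylogarithmic factor, or an arbitrarily small power of $T$ for a periodic schedule. We do not know whether a deterministic schedule can avoid this loss.

\medskip\noindent{\bf Longer Schedules for General-Sum Games.} Theorem~\ref{thm:lower} lets the scale depend on $\kappa$, but it fixes the pattern. It does not cover patterns that lengthen as $\kappa$ grows, time-varying scales, or adaptive stepsizes. Whether any predetermined schedule converges on all smooth monotone games is open.

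\medskip\noindent{\bf Sharper Guarantees for Networks.} The exponent $4/3$ in Theorem~\ref{thm:network} comes from position errors of order $h^2\|F\|$. With two players these errors are bounded through $\|\Delta\|$. With more players, the pairwise interactions can cancel in $\Delta$. We have no matching lower bound, and a longer pattern may do better.

\begin{thebibliography}{99}\small
\bibitem{altschuler} J. M. Altschuler. Greed, hedging, and acceleration in convex optimization. Master's thesis, MIT, 2018.
\bibitem{ap} J. M. Altschuler and P. A. Parrilo. Acceleration by stepsize hedging: Multi-step descent and the silver stepsize schedule. \emph{Journal of the ACM}, 72, 2025.
\bibitem{azizian} W. Azizian, D. Scieur, I. Mitliagkas, S. Lacoste-Julien and G. Gidel. Accelerating smooth games by manipulating spectral shapes. \emph{AISTATS}, 2020.
\bibitem{cai} Y. Cai and C. Daskalakis. On minmax theorems for multiplayer games. \emph{SODA}, 2011.
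\bibitem{golowich} N. Golowich, S. Pattathil, C. Daskalakis and A. Ozdaglar. Last iterate is slower than averaged iterate in smooth convex-concave saddle point problems. \emph{COLT}, 2020.
\bibitem{gorbunov} E. Gorbunov, N. Loizou and G. Gidel. Extragradient method: $O(1/K)$ last-iterate convergence for monotone variational inequalities and connections with cocoercivity. \emph{AISTATS}, 2022.
\bibitem{grimmer} B. Grimmer. Provably faster gradient descent via long steps. \emph{SIAM Journal on Optimization}, 34, 2024.
\bibitem{korpelevich} G. M. Korpelevich. The extragradient method for finding saddle points and other problems. \emph{Ekonomika i Matematicheskie Metody}, 12, 1976.
\bibitem{kgk} V. Krivchenko, A. Gasnikov and D. Kovalev. Stronger constraints for smooth min-max games. arXiv:2603.17053, 2026.
\bibitem{lee} J. Lee, H. Cho and C. Yun. Fundamental benefit of alternating updates in minimax optimization. \emph{ICML}, 2024.
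\bibitem{mokhtari} A. Mokhtari, A. Ozdaglar and S. Pattathil. A unified analysis of extra-gradient and optimistic gradient methods for saddle point problems: Proximal point approach. \emph{AISTATS}, 2020.
\bibitem{nesterov} Y. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\bibitem{popov} L. D. Popov. A modification of the Arrow--Hurwicz method for search of saddle points. \emph{Mathematical Notes}, 28, 1980.
\bibitem{rockafellar} R. T. Rockafellar. Monotone operators and the proximal point algorithm. \emph{SIAM Journal on Control and Optimization}, 14, 1976.
\bibitem{rosen} J. B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica}, 33, 1965.
\bibitem{sa} H. Shugart and J. M. Altschuler. Negative stepsizes make gradient-descent-ascent converge. arXiv:2505.01423, 2025.
\bibitem{swa} H. Shugart, S. Wang and J. M. Altschuler. Negative momentum for convex-concave optimization. arXiv:2604.17145, 2026.
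\bibitem{solodov} M. V. Solodov and B. F. Svaiter. A hybrid approximate extragradient-proximal point algorithm using the enlargement of a maximal monotone operator. \emph{Set-Valued Analysis}, 7, 1999.
\bibitem{yoon} T. Yoon and E. K. Ryu. Accelerated algorithms for smooth convex-concave minimax problems with $O(1/k^2)$ rate on squared gradient norm. \emph{ICML}, 2021.
\end{thebibliography}
\end{document}
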